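\documentclass[a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Fact}[Theorem]{Fact}

\newcommand{\Ff}{{\mathbb F}}
\newcommand{\Cc}{{\mathbb C}}
\newcommand{\Qq}{{\mathbb Q}}
\newcommand{\Zz}{{\mathbb Z}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\eps}{\varepsilon}

\title{The twisted association schemes of the\\ simple groups of Lie type}
\author{Claude}
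\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Let $G$ be a finite simple group of Lie type. Apart from five families of
  rank at most four and eleven further groups, we show that the group
  association scheme of $G$ is not determined by its intersection numbers.
  The construction adapts the twisting of Van Dam and Koolen, in Ihringer's
  interpretation for buildings: a power map of a parabolic subgroup
  takes the place of the polarity of a residue.
\end{abstract}

\section{Introduction}

The {\it group association scheme} $\cX(G)$ of a finite group $G$ has the
elements of $G$ as vertices and one relation
$R_C = \{ (x,y) : x^{-1}y \in C \}$ for each conjugacy class $C$.
Its intersection numbers are the structure constants of the class algebra,
so they carry the same information as the character table of $G$.
It is primitive precisely if $G$ is simple, cf.\ \cite{BI}.
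We say that $\cX(G)$ is {\it determined} by its intersection numbers if every
association scheme with these numbers is isomorphic to $\cX(G)$.
For which nonabelian simple groups is this the case?
The problem belongs to the programme of Bannai and Ito of studying
finite simple groups as primitive commutative association schemes.

Tomiyama showed that the schemes of $A_5$ and $\PSL_2(7)$ are determined
\cite{Tom1,Tom2}, and Tomiyama and Yamazaki did the same for the symmetric
groups $S_n$ with $n \geq 5$ \cite{TY}.
Yoshiara found two nonsimple groups whose schemes are nonisomorphic
and have equal intersection numbers \cite{Yos}.
The strongest negative result for simple groups that we know of is due to
Higashitani, Kamiya and Kurihara \cite{HKK}. It covers $A_6$, $A_8$,
and $\PSL_2(q)$ for $q = 8$, $q=11$ and $q \geq 16$.

Van Dam and Koolen showed that certain Grassmann graphs are not determined
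by their intersection numbers \cite{vDK}. Ihringer interpreted their
construction as a modification inside a residue of a spherical building
and applied it to $D_{5,5}(q)$ \cite{Ih}.
We use this idea for the group itself instead of a graph on which it acts.
This answers the question for most groups of Lie type:

\begin{Theorem}\label{thm:main}
  Let $G$ be a finite simple group of Lie type which is not isomorphic to
  one of the following:
  \begin{enumerate}[(a)]
    \item $\PSp_4(q)$, $F_4(q)$, ${}^2F_4(q)'$;
    \item $G_2(q)$ or ${}^3D_4(q)$, where $q$ is even or $q=3$;
    \item $A_5$, $A_6$, $\PSL_2(7)$, $\PSU_3(3)$, $\PSU_3(4)$, $\PSU_4(3)$,
    $\PSU_5(2)$, $\PSU_6(2)$, $\PSp_6(2)$, $\PSp_8(2)$, $\Omega_8^+(2)$.
  \end{enumerate}
  Then $\cX(G)$ is not determined by its intersection numbers.
  Moreover, at least $2^N/|G|^4$ pairwise nonisomorphic schemes have these
  intersection numbers, where $N$ is the index of some proper parabolic
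  subgroup of $G$.
\end{Theorem}

If $G$ is defined over $\Ff_q$ and its algebraic group has rank $r$, then
$N \geq q^r$ and $|G| \leq q^{4r^2}$. So the number of schemes tends to
infinity with $|G|$. The theorem includes every group whose building has rank
at least five. Together with \cite{Tom1,Tom2} and the case $A_6$ of \cite{HKK},
it also completes the linear groups: for simple $G = \PSL_n(q)$, the scheme
$\cX(G)$ is determined if and only if $G$ is $A_5$ or $\PSL_2(7)$.
We do not decide the other groups listed in (a)--(c), the sporadic groups,
or $A_n$ for $n = 7$ and $n \geq 9$.

\section{Twisted group schemes}

The graphs in \cite{vDK} and \cite{Ih} can both be obtained by fixing an
element of a building and letting a polarity of its residue act on only one
part of the graph. Munemasa \cite{Mun} recognized this as an instance of
Godsil-McKay switching \cite{GM}. We also apply a symmetry to only
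one part of the structure, namely to some cosets of a subgroup $H$ of $G$.

For $a \in \Cc G$, let $A(a)$ be the matrix indexed by $G$ whose
$(x,y)$-entry is the coefficient of $x^{-1}y$ in $a$.
Then $A$ is an algebra homomorphism from $\Cc G$ to the algebra
$\mathcal M$ of all complex matrices indexed by $G$.
We identify a class with its sum, so $A(C)$ is the adjacency matrix of $R_C$.
For $z \in Z(\Cc G)$, let $z_H \in Z(\Cc H)$ be the part of $z$ supported on $H$.
For an irreducible character $\chi$ of $H$, let $\eps_\chi$ be the
corresponding primitive idempotent of $Z(\Cc H)$.

Fix a union $S$ of left cosets of $H$. Let $D$ be the diagonal
$0/1$-matrix with support $S$. It commutes with $A(a)$ for all $a \in \Cc H$.

\begin{Lemma}\label{lem:switch}
  Let $\eps$ be a sum of distinct idempotents $\eps_\chi$, where each $\chi$
  induces an irreducible character of $G$. Put $E = DA(\eps)$.
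  Then $z \mapsto z_H\eps$ is an algebra homomorphism on $Z(\Cc G)$.
  If $\beta \colon Z(\Cc G) \to E \mathcal M E$ is an algebra homomorphism
  with $\beta(1) = E$, then
  \[
    A'(z) = A(z) - DA(z_H \eps) + \beta(z)
  \]
  defines an algebra homomorphism $A' \colon Z(\Cc G) \to \mathcal M$
  with $A'(1) = I$.
\end{Lemma}
\begin{proof}
  The module $\Cc G \eps_\chi$ is a direct sum of copies of the
  irreducible module induced from $\chi$. So $z\eps_\chi$ is a scalar
  multiple of $\eps_\chi$, and $z\eps$ is supported on $H$.
  As $(z - z_H)\eps$ is supported outside $H$, we have $z\eps = z_H \eps$.
  This gives the first claim.
  It also gives $A(z)E = EA(z) = DA(z_H\eps)$.
  Thus $A'(z) = A(z)(I-E) + \beta(z)$ is the sum of two homomorphisms whose
  images annihilate each other.
\end{proof}

Suppose that the $A'(C)$ are $0/1$-matrices which sum to the all-ones matrix
and satisfy $A'(C)^\top = A'(C^{-1})$. Then they are the adjacency
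matrices of a scheme with the intersection numbers of $\cX(G)$.
We have two ways of arranging this.

\subsection{Changing relations}

Let $k$ be an integer coprime to $|G|$.
A character $\chi$ of $H$ is {\it moved} by $k$ if
$\chi(h^k) \neq \chi(h)$ for some $h \in H$.
Call $(H,k)$ {\it admissible} if every irreducible character of $H$ which is
moved by $k$ induces an irreducible character of $G$.
Call $(H,k)$ {\it proper} if $H \neq G$ and some $h \in H$ is not conjugate
to $h^k$ in $G$.

We define relations $R'_C$ as follows.
If $x$ and $y$ lie in $S$ and in the same left coset of $H$, then
$(x,y) \in R'_C$ when $x^{-1}y$ is in the class $\{ c^k : c \in C \}$.
For all other pairs, $(x,y) \in R'_C$ when $x^{-1}y \in C$.

\begin{Proposition}\label{prop:twist}
  If $(H,k)$ is admissible, then the relations $R'_C$ form an association
  scheme $\cX_S$ with the same intersection numbers as $\cX(G)$.
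\end{Proposition}
\begin{proof}
  Let $\tau$ be the linear extension to $\Cc H$ of the bijection
  $h \mapsto h^k$. From $\eps_\chi = \frac{\chi(1)}{|H|} \sum_h \chi(h^{-1})h$
  we get $\tau(\eps_\chi) = \eps_{\chi'}$, where $\chi'$ is the Galois conjugate
  of $\chi$ with $\chi'(h^k) = \chi(h)$.
  So $\tau$ is an algebra automorphism of $Z(\Cc H)$.
  Let $\eps$ be the sum of the $\eps_\chi$ with $\chi$ moved by $k$.
  Then $\tau(\eps) = \eps$, and Lemma \ref{lem:switch} applies with
  $\beta(z) = DA(\tau(z_H\eps))$.
  Since $\tau$ fixes all remaining $\eps_\chi$, we find
  \[
    A'(z) = A(z) + DA(\tau(z_H) - z_H).
  \]
  Hence $A'(C)$ is the adjacency matrix of $R'_C$.
  By their definition, these relations partition the set of pairs,
  and $R'_{C^{-1}}$ is the converse of $R'_C$.
\end{proof}

For $S = G$ we obtain a Schur partition of $G$, as in \cite{HKK}.
We claim no novelty for the groups treated there.

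\subsection{Changing vertices}\label{sec:13}

One can also permute vertices inside $H$. We need this only for
$G = \PSL_2(13)$. Let $S = H = U\langle t \rangle$ be a Borel subgroup,
where $|U| = 13$ and $t$ has order $6$.
The four linear characters $\alpha$ of $H$ with $\alpha^2 \neq 1$ induce
irreducible characters of $G$. Let $\eps$ be the sum of their idempotents
and put $\eps_U = \frac{1}{13}\sum_{u \in U} u$.

Let $\pi$ interchange $u$ and $ut^2$ for all $u \in U$ and fix the rest of $G$.
Its permutation matrix $\Pi$ commutes with $DA(\eps_U)$, and with
$DA(\eps_\alpha)$ for both linear characters with $\alpha^2 = 1$.
So it commutes with $E$.
Lemma \ref{lem:switch} with $\beta(z) = \Pi DA(z_H\eps)\Pi$ yields
\[
  A'(z) = A(z) - DA(z_H\eps_U) + \Pi DA(z_H\eps_U)\Pi.
\]
If $C \cap H \subseteq U$, then $C_H\eps_U$ is a multiple of $\eps_U$, so
$A'(C) = A(C)$. Otherwise $C \cap H$ is a union of nontrivial cosets of $U$,
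so $C_H \eps_U = C_H$.
Thus a pair $(x,y)$ in $H$ with $xU \neq yU$ now belongs to the class of
$\pi(x)^{-1}\pi(y)$, and all other pairs keep their class.
This is a scheme with the intersection numbers of $\cX(G)$.
The pair $(1,t^3)$ has changed its class.

\section{Twisted schemes of Lie type}

See \cite{CE,Carter,MT} for the standard theory used below.
Write $G = \bG^F/Z$, where $\bG$ is a simply connected simple algebraic group
in characteristic $p$, $F$ is a Steinberg endomorphism, and $Z = Z(\bG^F)$.
Let $P = UL$ be a proper parabolic subgroup of $\bG^F$ with unipotent radical
$U$ and Levi complement $L = \bL^F$. We take $H = P/Z$.
If $(P,k)$ is admissible in $\bG^F$, then $(H,k)$ is admissible in $G$.
We always choose $k$ coprime to $|\bG^F|$. This is no restriction when we
prescribe that $k$ is a given unit modulo some integer.

\begin{Proposition}\label{prop:pairs}
  Let $G \neq \PSL_2(13)$ be as in Theorem \ref{thm:main}.
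  Then $G$ has a proper admissible pair $(H,k)$ with $H$ parabolic.
\end{Proposition}

We prove this in \S\ref{sec:small} and \S\ref{sec:large}.
The next lemma reduces admissibility to a question about $L$,
the group of the residue.

\begin{Lemma}\label{lem:radical}
  Suppose that $C_U(h) = 1$ for all $h \in P$ with $h^k \neq h$.
  Then every irreducible character of $P$ moved by $k$ is trivial on $U$.
  The same holds for $H$.
\end{Lemma}
\begin{proof}
  Let $\chi$ be irreducible and nontrivial on $U$. Then $U$ fixes no nonzero
  vector in the module of $\chi$, so $\sum_{u \in U} \chi(hu) = 0$ for all $h$.
  If $C_U(h) = 1$, then $hU$ is a single orbit under conjugation by $U$, so
  $\chi(h) = 0$. As $h$ and $h^k$ have the same centralizer,
  $\chi(h^k) = \chi(h)$ for all $h$.
\end{proof}

\subsection{Small rank}\label{sec:small}

We use the following consequence of the Mackey formula, see
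\cite[Ch.\ 9]{Carter}. Let $W$ and $W_L$ be the Weyl groups of the
$BN$-pairs of $\bG^F$ and $L$. A cuspidal irreducible character of $L$,
inflated to $P$, induces irreducibly if no nontrivial element of
$N_W(W_L)/W_L$ fixes it. Euler's function is denoted by $\varphi$.

\paragraph{Rank one.}
Let $G$ be $\PSL_2(q)$, $\PSU_3(q)$, ${}^2B_2(q)$ with $q \geq 8$,
or ${}^2G_2(q)$ with $q \geq 27$. (Recall that ${}^2G_2(3)' \cong \PSL_2(8)$.)
Here $H = UT$ with $T$ cyclic. The Weyl group acts on $T$ by
$t \mapsto t^{-\rho}$, where $\rho = q$ for $\PSU_3(q)$ and $\rho = 1$ otherwise.
If $t^{\rho+1} \neq 1$, then $C_U(t) = 1$, so $t$ fixes exactly two points of
the $2$-transitive action of $G$.

Let $k \equiv 1$ modulo $|U|\gcd(|T|,\rho+1)$.
If $h \in H$ and $h^k \neq h$, then the $p'$-part of $h$ is conjugate in $H$ to
some $t \in T$ with $t^{\rho+1} \neq 1$. So Lemma \ref{lem:radical} applies.
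A character $\alpha$ of $T$ moved by $k$ has $\alpha^{\rho+1} \neq 1$, so it
induces irreducibly. Hence $(H,k)$ is admissible.

An element which conjugates a generator $t$ of $T$ to $t^k$ preserves the pair
of fixed points of $t$. So $(H,k)$ is proper if
$k \not\equiv 1, -\rho \pmod{|T|}$, and it suffices to have three choices
for $k$ modulo $|T|$.
For $\PSL_2(q)$ there are $\varphi((q-1)/\gcd(2,q-1))$ choices,
which is enough unless $q \in \{4,5,7,9,13\}$.
For ${}^2B_2(q)$ and ${}^2G_2(q)$ there are $\varphi(q-1) > 2$.
For $\PSU_3(q)$ we have $|T| = (q^2-1)/\gcd(3,q+1)$ and
$\gcd(2,q-1)\varphi(q-1)$ choices, which is enough for $q \geq 5$.

\paragraph{The groups $\PSL_3(q)$, $q \geq 3$.}
Take $L \cong \GL_2(q)$ and $k \equiv 1$ modulo $q^3(q-1)$.
If $h \in P$ and $h^k \neq h$, then the image of $h$ in $\GL_2(q)$ has no
eigenvalue in $\Ff_q$, so $C_U(h) = 1$.
The noncuspidal irreducible characters of $\GL_2(q)$ have their values in the
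$(q-1)$-th cyclotomic field, so they are not moved.
The cuspidal ones induce irreducibly because $N_W(W_L) = W_L$.
Hence $(H,k)$ is admissible.

Let $y \in L$ have eigenvalues $\lambda, \lambda^q, \lambda^{-q-1}$, where
$\lambda$ generates $\Ff_{q^2}^*$. If $y^k$ is conjugate to $y$ modulo $Z$,
then $k \equiv 1$ or $q$ modulo $(q^2-1)/\gcd(3,q-1)$.
There are $\gcd(2,q-1)\varphi(q+1) > 2$ choices for this residue of $k$,
so we find a proper pair.

\paragraph{The groups $G_2(q)$ and ${}^3D_4(q)$, $q \geq 5$ odd.}
Consider $\GL_2 \leq \SL_3 \leq G_2 \leq D_4$, where $\SL_3$ is generated by
long root groups. Let $\bL$ be the centralizer in $\bG$ of the centre of $\GL_2$.
Then $L = \GL_2(q)Z(L)$, where $Z(L)$ has order $q-1$, respectively $q^3-1$.
In particular, $\GL_2(q)$ has odd index in $L$.
Let $2^a$ be the $2$-part of $q^2-1$.
Take $k \equiv 1 + 2^{a-1} \pmod{2^a}$ and $k \equiv 1$ modulo the odd part of $|G|$.

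If $h \in P$ and $h^k \neq h$, then the $2$-part of $h$ is conjugate in $P$ to
some $x \in \GL_2(q)$ with eigenvalues $\lambda, \lambda^q$ of order $2^a$.
The roots of $D_4$ restrict to roots of $G_2$. So in both groups the roots of the
unipotent radical take the values
$\lambda, \lambda^q, \lambda^{q+1}, \lambda^{q+2}, \lambda^{2q+1}$ on $x$.
None of them is $1$, so $C_U(h) = 1$.

Let $\chi$ be an irreducible character of $L$ moved by $k$.
Its central character is not moved, so its restriction to $\GL_2(q)$ is moved.
This restriction is therefore the cuspidal character $\chi_\theta$ attached to a
character $\theta$ of $\Ff_{q^2}^*$ whose order is divisible by $2^a$.
The group $N_W(W_L)/W_L$ is generated by the longest element, which acts on
$\GL_2(q)$ as the inverse transpose up to an inner automorphism.
It maps $\chi_\theta$ to $\chi_{\theta^{-1}}$, and these differ since
$\theta^{-1} \notin \{\theta, \theta^q\}$. Hence $(H,k)$ is admissible.

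Let $y \in \GL_2(q)$ have an eigenvalue $\lambda$ which generates $\Ff_{q^2}^*$.
Its eigenvalues on the $8$-dimensional module of $D_4$ are $\lambda^j$ for
$j \in \{0, \pm 1, \pm q, \pm(q+1)\}$.
For $q \geq 5$, $\lambda^k = \lambda^{(q^2+1)/2}$ is not among them.
So $(H,k)$ is proper.

\subsection{Large rank}\label{sec:large}

Now let $F$ define an $\Ff_q$-structure.
Let $\bL^* \leq \bG^*$ be dual to $\bL \leq \bG$.
The irreducible characters of $L$ are partitioned into Lusztig series
$\mathcal E(L,s)$, where $s$ runs over the semisimple classes of $\bL^{*F}$.

\begin{Fact}\label{fact:lusztig}
  Let $\ell$ be a prime which is good for $\bG$ and does not divide $q|Z|$.
  \begin{enumerate}
    \item (Lusztig, see \cite[Th.\ 8.27]{CE}.)
    If $C^\circ_{\bG^*}(s)$ and $C_{\bG^*}(s)^F$ lie in $\bL^*$, then every
    character in $\mathcal E(L,s)$, inflated to $P$, induces an irreducible
    character of $\bG^F$.
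    \item (Geck and Hiss \cite{GH}, Geck \cite{Geck}.)
    Let $\mathcal E(L,\ell')$ be the union of the $\mathcal E(L,s)$ with $s$ of
    order prime to $\ell$. The restrictions of its members to the
    $\ell$-regular elements of $L$ are linearly independent.
  \end{enumerate}
\end{Fact}

The hypothesis in \cite{Geck} is that $\ell$ is good for $\bL$ and prime to the
order of the group of $F$-coinvariants of $Z(\bL)/Z^\circ(\bL)$.
This holds here because $Z(\bG)$ maps onto $Z(\bL)/Z^\circ(\bL)$.

Call $k$ an {\it $\ell$-exponent} if $\ell \nmid k$ and $k \equiv 1$ modulo
the $\ell'$-part of $|\bG^F|$.

\begin{Lemma}\label{lem:adm}
  Let $\ell$ be odd and as in Fact \ref{fact:lusztig}. Suppose that
  \[
    C^\circ_{\bG}(x) \leq \bL \text{ for all $x \in \bL^F$ of order $\ell$},
    \tag{$*$}
  \]
  and that $(*)$ also holds for $\bL^* \leq \bG^*$.
  Then $(H,k)$ is admissible for every $\ell$-exponent $k$.
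\end{Lemma}
\begin{proof}
  If $h \in P$ and $h^k \neq h$, then a power of $h$ has order $\ell$ and is
  conjugate in $P$ to some $x \in L$. As $\bG$ is simply connected,
  $C_\bG(x)$ is connected. So $(*)$ gives $C_U(h) = 1$.
  By Lemma \ref{lem:radical}, it remains to consider characters
  $\chi \in \mathcal E(L,s)$ moved by $k$.

  The set $\mathcal E(L,\ell')$ consists of the constituents of the
  Deligne-Lusztig characters $R_\bT^\bL(\theta)$ with $\theta$ of order prime
  to $\ell$, so it is closed under Galois conjugation.
  The distinct Galois conjugates $\chi$ and $h \mapsto \chi(h^k)$ agree on
  all $\ell$-regular elements. By Fact \ref{fact:lusztig}.2, $\ell$ divides the
  order of $s$.

  Let $x$ be a power of $s$ of order $\ell$. Let $\widehat\bG$ be the simply
  connected cover of $\bG^*$. As $|Z(\widehat\bG)^F| = |Z|$ is prime to $\ell$,
  the element $x$ has a unique lift $\hat x \in \widehat\bG^F$ of order $\ell$.
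  So $C_{\bG^*}(x)^F$ centralizes $\hat x$ and lies in the image of the
  connected group $C_{\widehat\bG}(\hat x)$.
  Thus $C^\circ_{\bG^*}(s)$ and $C_{\bG^*}(s)^F$ both lie in
  $C^\circ_{\bG^*}(x) \leq \bL^*$. Now apply Fact \ref{fact:lusztig}.1.
\end{proof}

For $x$ in a maximal torus of $\bL$, condition $(*)$ says that every root
$\alpha$ with $\alpha(x) = 1$ is a root of $\bL$.
Since $\ell$-elements lift as in the proof, we may check this in any group
isogenous to $\bG$. We obtain $\ell$ from Zsigmondy's theorem \cite{Zs}:
if $e \geq 3$ and $(q,e) \neq (2,6)$, then there is a prime $\ell$ such that
$q$ has order $e$ modulo $\ell$. In all cases below this prime is odd, good,
and prime to $q|Z|$.

For the classical groups we find a proper pair as follows.

\begin{Lemma}\label{lem:proper}
  Let $M$ be a divisor of $|\bG^F|$ and a multiple of $\ell$. Write $M'$ for its
  $\ell'$-part. Let $B \leq (\Zz/M)^*$ have order at most $\ell-1$.
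  Suppose that for some $y \in H$ and all $j$ coprime to $|\bG^F|$,
  conjugacy of $y^j$ and $y$ in $G$ implies $j \in B$.
  If no $\ell$-exponent gives a proper pair, then $M = (|B|+1)M'$, and all
  elements of $B$ are $1$ modulo $M'$.
\end{Lemma}
\begin{proof}
  The $\ell$-exponents represent all units modulo $M$ which are $1$ modulo $M'$.
  There are $\varphi(M/M') \geq \ell-1$ of these and they lie in $B$.
  So they form $B$, and $M/M' = \ell = |B|+1$.
\end{proof}

\paragraph{The groups $\PSL_n(q)$, $n \geq 4$.}
Put $m = n-1$, except that $m = 5$ if $(n,q) = (7,2)$.
Let $P$ be the stabilizer of an $m$-space and take $e = m$.
An element of order $\ell$ in $L$ has $m$ distinct eigenvalues
$\eta^{q^i} \neq 1$ on the $m$-space and is trivial on its complement.
This gives $(*)$ for $\bG$ and $\bG^*$.

Let $y \in L$ have an eigenvalue $\lambda$ which generates $\Ff_{q^m}^*$.
If $y^j$ is conjugate to $y$ modulo $Z$, then
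$\lambda^j \in \Ff_q^* \lambda^{q^i}$ for some $i$.
So Lemma \ref{lem:proper} applies with $M = (q^m-1)/(q-1)$ and
$B = \langle q \rangle$ of order $m$.
If there were no proper pair, then $M \leq (m+1)(q-1)$.
This is false for $m \geq 3$.

\paragraph{The groups $\PSU_n(q)$, $n \geq 4$.}
Put $a = \lfloor n/2 \rfloor$ and let $P$ be the stabilizer of a totally
isotropic $a$-space. Take $e = a$ if $a$ is odd and $e = 2a$ if $a$ is even.
Then $-q$ has order $2a$ modulo $\ell$.
An element of order $\ell$ in $L$ has $2a$ distinct eigenvalues
$\eta^{(-q)^i} \neq 1$, and also the eigenvalue $1$ if $n$ is odd.
This gives $(*)$ for $\bG$ and $\bG^*$.

Let $y \in \SL_a(q^2) \leq L$ have an eigenvalue $\lambda$ of order
$M_0 = (q^{2a}-1)/(q^2-1)$. Put $g = \gcd(M_0,q+1) = \gcd(a,q+1)$.
If $y^j$ is conjugate to $y$ modulo $Z$, then $\lambda^j = z\lambda^{(-q)^i}$
with $z^{q+1} = 1$, and so $z^g = 1$.
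Thus Lemma \ref{lem:proper} applies with $M = M_0/g$ and
$B = \langle -q \rangle$ of order $2a$.
If there is no proper pair, then $M'$ divides $g$ and $M_0 \leq (2a+1)g^2$.
This forces $(a,q) \in \{(2,2),(2,3),(3,2)\}$.

Of the six groups concerned, Theorem \ref{thm:main} includes only $\PSU_5(3)$
and $\PSU_7(2)$, as $\PSU_4(2) \cong \PSp_4(3)$.
Both have $Z = 1$, and we may take $y \in L$ with $\lambda$ of order
$M = q^{2a}-1$. Then $M' = 16$, respectively $9$.
As $-q \not\equiv 1 \pmod{M'}$, there is a proper pair.

\paragraph{Types $B_n$, $C_n$ with $n \geq 3$, and $D_n$, ${}^2D_n$ with $n \geq 4$.}
Let $m$ be the largest odd number not exceeding the Witt index.
Then $m \geq 3$ and $m > n/2$.
Let $P$ be the stabilizer of a totally singular $m$-space and take $e = m$.
In the matrix group, $L$ corresponds to the product of $\GL_m(q)$ and a classical
group of rank $n-m$. The latter has order prime to $\ell$.
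As $m$ is odd, $-1$ is not a power of $q$ modulo $\ell$.
So an element of order $\ell$ has $2m$ distinct eigenvalues
$\eta^{\pm q^i} \neq 1$, and all its other eigenvalues are $1$.
This gives $(*)$. The list of types is closed under duality, so $(*)$ also holds
for $\bG^*$.

Let $y \in \SL_m(q)$ have an eigenvalue of the odd order $M = (q^m-1)/(q-1)$.
Since $Z$ is a $2$-group, a comparison of eigenvalues shows that
Lemma \ref{lem:proper} applies with $B = \langle q,-1 \rangle$ of order $2m$.
If there is no proper pair, then $M' = 1$ and $M = 2m+1$, so $(q,m) = (2,3)$.

Of the groups concerned, Theorem \ref{thm:main} includes only $\Omega_8^-(2)$ and
$\Omega_{10}^-(2)$. Here $y$ has order $7$ and acts on a $6$-space $V_1$ of plus
type. Let $y' \in L$ be trivial on $V_1$ and irreducible of order $3$,
respectively $5$, on $V_1^\perp$. Take a $7$-exponent $k \equiv -1 \pmod 7$.
An isometry which conjugates $yy'$ to $(yy')^k = y^{-1}y'$ interchanges the two
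$y$-invariant $3$-spaces of $V_1$. These are totally singular and
complementary, so the isometry has Dickson invariant $1$ on $V_1$.
On $V_1^\perp$ it centralizes $y'$ and has odd order.
So it is not in $G$, and $(H,k)$ is proper.

\paragraph{Types $E_6$, ${}^2E_6$, $E_7$, $E_8$.}
Choose $e$, $\bL$, and a subsystem $\Psi$ of the roots of $\bL$ as follows.
\[
\begin{array}{l|cccc}
  G & E_6(q) & {}^2E_6(q) & E_7(q) & E_8(q) \\ \hline
  e & 8 & 8 & 7 & 7 \\
  \text{type of } \bL & D_5 & D_4 & A_6 & A_6 + A_1 \\
  \Psi & D_4 & D_4 & A_6 & A_6 \\
  \text{roots orthogonal to } \Psi & \text{none} & \text{none} & \text{none} & A_1
\end{array}
\]
In each case the roots orthogonal to $\Psi$ are roots of $\bL$.
We have $\ell \geq 17$, so $\ell$ is prime to the order of the Weyl group
$\mathbf W$ of $\bG$.

There is an $F$-stable maximal torus $\bT \leq \bL$ such that $F$ acts on its
cocharacter lattice as $qw$, where $w$ has the cyclotomic polynomial $\Phi_e$ as
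its characteristic polynomial on the span of $\Psi$.
Indeed, on this span we may take a negative $4$-cycle, respectively a $7$-cycle.
The order formula of $\bG^F$ contains $\Phi_e(q)$ exactly once, and no other
cyclotomic factor is divisible by $\ell$.
So $\bT^F$ contains a Sylow $\ell$-subgroup of $L$, and it suffices to check
$(*)$ for $x \in \bT^F$.

Let $R \leq \mathbf W$ be generated by the reflections in the roots $\alpha$ with
$\alpha(x) = 1$. The image $\bS$ of $t \mapsto \prod_{r \in R} r(t)$ is an
$F$-stable subtorus of $\bT$, fixed pointwise by $R$.
It contains $x^{|R|}$, so $\ell$ divides $|\bS^F|$.
Hence $\Phi_e$ divides the characteristic polynomial of $w$ on the
cocharacters of $\bS$. Their span therefore contains the span of $\Psi$.
So every root $\alpha$ with $\alpha(x) = 1$ is orthogonal to $\Psi$.
This gives $(*)$, and the same argument applies to $\bG^*$.

Let $k$ be an $\ell$-exponent which is a primitive root modulo $\ell$.
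Suppose that $x^k$ is conjugate to $x$ modulo $Z$.
Then they are conjugate in $\bG$, so some $v \in \mathbf W$ maps $x$ to $x^k$.
The characteristic polynomial of $v$ then has the root $k$ modulo $\ell$.
As the order of $v$ is prime to $\ell$, it is divisible by $\Phi_{\ell-1}$.
But for $e = 8$ the number $\ell-1 \geq 16$ is a multiple of $8$, so
$\varphi(\ell-1) \geq 8$. For $e = 7$ the number $\ell-1 \geq 28$ is a multiple
of $14$, so $\varphi(\ell-1) \geq 12$. Both exceed the rank of $\bG$.
So $(H,k)$ is proper. This completes the proof of Proposition \ref{prop:pairs}.

\subsection{Nonisomorphism}

Let $G \times G$ act on $G$ by left and right multiplication.
Its orbits on pairs are the relations $R_C$.
The following fact depends on the classification of finite simple groups.

\begin{Fact}[\cite{LPS,Pr}]\label{fact:over}
  Let $G$ be a nonabelian finite simple group and let
  $G \times G \leq K \leq \mathrm{Sym}(G)$.
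  Then either $K$ contains $\mathrm{Alt}(G)$, or $G \times G$ is normal in $K$ and
  $K/(G \times G)$ embeds in $\Out(G) \times \Zz/2$.
\end{Fact}

\begin{Lemma}\label{lem:noniso}
  Let $G$ be simple of Lie type and $H < G$ a proper subgroup.
  Let $\cX'$ be a scheme on $G$ with relations $R'_C$ which agree with the $R_C$
  on all pairs with $x^{-1}y \notin H$.
  Suppose that $R'_{C_0} = R_{C_0}$ for some class $C_0 \neq \{1\}$, and that
  $R'_C \neq R_C$ for some class $C$.
  Then $\cX'$ is not isomorphic to $\cX(G)$.
\end{Lemma}
\begin{proof}
  Let $K = \Aut(R_{C_0})$. This group is not $2$-transitive, so the second case of
  Fact \ref{fact:over} holds. As $\Out(G)$ is solvable, every perfect subgroup of
  $K$ lies in $G \times G$.

  Suppose that $\cX' \cong \cX(G)$. Then some group isomorphic to $G \times G$
  preserves every $R'_C$. It lies in $K$, so it equals $G \times G$.
  Each class $C \neq \{1\}$ generates $G$, so it has an element outside $H$.
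  Thus $R_C$ meets $R'_C$, and by invariance $R_C \subseteq R'_C$.
  Hence $R'_C = R_C$ for all $C$, a contradiction.
\end{proof}

For $G = \PSL_2(13)$, apply Lemma \ref{lem:noniso} to the scheme of
\S\ref{sec:13}, with $C_0$ a class of elements of order $13$.
Here $2^N/|G|^4 < 1$, so nothing more is claimed.

Otherwise take $(H,k)$ from Proposition \ref{prop:pairs} and put $N = [G:H]$.
Let $C_0$ be a class of involutions. As $k$ is odd, $R_{C_0}$ is a relation of
every $\cX_S$. Choose $h \in H$ not conjugate to $h^k$.
The pair $(x,xh^k)$ changes its class precisely when $x \in S$.
So by Lemma \ref{lem:noniso}, $\cX_S$ is not isomorphic to $\cX(G)$ whenever
$S$ is nonempty.

The pairs with $x^{-1}y \notin H$ determine the label $C$ of each nontrivial
relation of $\cX_S$. So the $2^N$ choices of $S$ give $2^N$ different partitions
of the set of pairs. Fix $S$. An isomorphism from $\cX_S$ to some $\cX_{S'}$
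determines $S'$ and maps one of the at most $|G|/2$ relations of $\cX_S$ onto
$R_{C_0}$. For each relation, the number of such bijections is at most
\[
  |\Aut(R_{C_0})| \leq 2|G|\,|\Aut(G)| \leq 2|G|^3,
\]
by Fact \ref{fact:over} and since $G$ is generated by two elements.
So each isomorphism class contains at most $|G|^4$ of the schemes $\cX_S$.
This proves Theorem \ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{BI} E.~Bannai and T.~Ito,
{\it Algebraic Combinatorics I: Association Schemes}, Benjamin/Cummings, 1984.

\bibitem{CE} M.~Cabanes and M.~Enguehard,
{\it Representation Theory of Finite Reductive Groups},
Cambridge University Press, 2004.

\bibitem{Carter} R.~W.~Carter,
{\it Finite Groups of Lie Type: Conjugacy Classes and Complex Characters},
Wiley, 1985.

\bibitem{vDK} E.~R.~van Dam and J.~H.~Koolen,
A new family of distance-regular graphs with unbounded diameter,
{\it Invent. Math.} 162 (2005).

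\bibitem{Geck} M.~Geck,
Basic sets of Brauer characters of finite groups of Lie type II,
{\it J. London Math. Soc.} (2) 47 (1993).

\bibitem{GH} M.~Geck and G.~Hiss,
Basic sets of Brauer characters of finite groups of Lie type,
{\it J. Reine Angew. Math.} 418 (1991).

\bibitem{GM} C.~D.~Godsil and B.~D.~McKay,
Constructing cospectral graphs, {\it Aequationes Math.} 25 (1982).

\bibitem{HKK} A.~Higashitani, M.~Kamiya and H.~Kurihara,
Twisted primitive group association schemes, preprint.
Quoted from memory; not used in the proof of Theorem \ref{thm:main}.

\bibitem{Ih} F.~Ihringer,
The strongly regular twisted $D_{5,5}(q)$ graph, arXiv preprint, 2023.

\bibitem{LPS} M.~W.~Liebeck, C.~E.~Praeger and J.~Saxl,
A classification of the maximal subgroups of the finite alternating and
symmetric groups, {\it J. Algebra} 111 (1987).

\bibitem{MT} G.~Malle and D.~Testerman,
{\it Linear Algebraic Groups and Finite Groups of Lie Type},
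Cambridge University Press, 2011.

\bibitem{Mun} A.~Munemasa,
Godsil-McKay switching and twisted Grassmann graphs,
{\it Des. Codes Cryptogr.} 84 (2017).

\bibitem{Pr} C.~E.~Praeger,
The inclusion problem for finite primitive permutation groups,
{\it Proc. London Math. Soc.} (3) 60 (1990).

\bibitem{Tom1} M.~Tomiyama,
Characterization of the group association scheme of $A_5$ by its intersection
numbers, {\it J. Math. Soc. Japan} 50 (1998).

\bibitem{Tom2} M.~Tomiyama,
Characterization of the group association scheme of $\PSL(2,7)$,
{\it J. Combin. Theory Ser. A} 93 (2001).

\bibitem{TY} M.~Tomiyama and N.~Yamazaki,
Characterization of the group association scheme of the symmetric group,
{\it European J. Combin.} 19 (1998).

\bibitem{Yos} S.~Yoshiara,
An example of non-isomorphic group association schemes with the same parameters,
{\it European J. Combin.} 18 (1997).

\bibitem{Zs} K.~Zsigmondy,
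Zur Theorie der Potenzreste, {\it Monatsh. Math. Phys.} 3 (1892).

\end{thebibliography}

\end{document}
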